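# Small Inertia in Stochastic Systems: A Single Smoluchowski Equation at Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known closures for a Brownian particle of small mass $\mu$ reach the accuracy $\mu^m$ with $2m+3$ velocity moments or $m+2$ velocity cumulants. We prove that, on the circle, one element is enough for every $m$, and that it obeys an ordinary Smoluchowski equation with additive noise. The particle density is recovered from this element by a differential operator. The result covers passive and active particles and time-dependent forces. For passive particles we obtain a local Smoluchowski equation with error $\mathcal O(\mu^4)$ uniformly in time, and give it explicitly for static forces. We also prove that this error is optimal among reductions whose coefficients stay bounded in time.

## INTRODUCTION

A first-order Langevin equation can be simulated without resolving the velocity relaxation, and it is the starting point of low-dimensional theories of phase oscillators. It is therefore useful to know how accurately a small inertia $\mu$ can be absorbed into such an equation. To first order in $\mu$, this is done by the corrected Smoluchowski equation [1, 2].

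Beyond first order, the available descriptions are of a different kind. Goldobin and Klimenko [2] found formally that the $\mu^m$-correction takes $2m+3$ velocity moments or $m+2$ velocity cumulants, each with its own evolution equation. The Chapman–Enskog series [3, 4] has one unknown, but contains third and higher derivatives from the order $\mu^2$ on. Its truncations then lose positivity [5] and correspond to no Langevin equation. Birrell and Wehr [6] proved pathwise approximations of any order, using a hierarchy of equations with memory whose length grows with the order. Recent rigorous work treats the first correction at weak noise [7] and expansions of individual eigenvalues [8]. We know of no Fokker–Planck description beyond first order for a general force.

We obtain one by letting the unknown differ slightly from the particle density. Such near-identity changes of the unknown have been used for dispersive waves [9], the Burnett equations [10] and stochastic integrators [11]. In quantum adiabatic elimination, this gauge freedom has been used to seek positive reduced generators [12], and a fourth-order obstruction was found for a finite-dimensional system [13].

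We consider a phase $\varphi$, defined modulo $2\pi$, with the Langevin equation

$$\mu\ddot\varphi+\frac{\sigma}{\sqrt\mu}\,U'\!\Big(\frac{\sqrt\mu\,\dot\varphi}{\sigma}\Big)=F(\varphi,t)+\sigma\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2\delta(t-t'). \tag{1}$$

The force $F$ is smooth and bounded with all derivatives for $t\ge0$. The function $U$ is a nonconstant even polynomial with positive leading coefficient. The choice $U=u^2/2$ gives the passive particle of [2]. A double-well $U$ gives an active particle whose propulsion speed scales like the thermal speed. We set $\sigma=1$ by using $\sigma^2t$, $\sigma^2\mu$ and $F/\sigma^2$ as the new $t$, $\mu$ and $F$.

Let $w_0(\varphi,t)$ be the density of $\varphi$, and write $\partial=\partial_\varphi$. A *reduction of order $m$* consists of an equation

$$\partial_tp=\partial(D\,\partial p)-\partial(Gp) \tag{2}$$

and a differential operator $R$ such that, for every $T$ and all small $\mu$,

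$$\|w_0(t)-Rp(t)\|_{L^2}\le C_T\big(\mu^{m+1}+e^{-\nu t/\mu}\big),\qquad 0\le t\le T, \tag{3}$$

with $\nu>0$. Here $D$, $G$ and $R$ are polynomials in $\mu$ with smooth coefficients, independent of the initial state. At $\mu=0$, we require that $R=1$ and that (2) be the overdamped limit. The estimate must hold for each admissible initial state (defined below), with a probability density $p(0)$ that is polynomial in $\sqrt\mu$ and equals $w_0(0)$ at $\mu=0$.

We prove three statements.

- **(A) Every order.** For all $U$, $F$ and $m$ there is a reduction of order $m$ with constant $D$. The joint density of the phase and the rescaled velocity is recovered with the same accuracy. If $p$ is re-initialized by a near-identity differential operator at integer times, the constant in (3) is independent of $T$.
- **(B) Local equation.** For passive particles there is a reduction of order 3 whose coefficients are polynomials in $F$ and its derivatives. Its constant is independent of $T$, without re-initialization. For static $F$ it is given by Eqs. (16)–(18).
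- **(C) Optimality.** Suppose that the particle is passive and $\int_0^\infty\!\oint(\partial^2F)^2\,d\varphi\,dt=\infty$, as for any nonconstant static force. Then no reduction of order 4 has coefficients that are bounded, with all derivatives, for $t\ge0$.

### Mathematical Preliminaries: Rescaled Velocity and Energy Estimate

Put $\varepsilon=\sqrt\mu$ and $u=\varepsilon\dot\varphi$. Write the density of $(\varphi,u)$ as $M(u)h(\varphi,u,t)$, where $M\propto e^{-U}$ has unit integral. Then

$$\partial_th=(\varepsilon^{-2}A+\varepsilon^{-1}B)h,\qquad A=\partial_u^2-U'\partial_u,\qquad B=-u\partial+F\,(U'-\partial_u). \tag{4}$$

Let $\Pi h=\int hM\,du$, so that $w_0=\Pi h$, and let $\|h\|^2=\iint h^2M\,du\,d\varphi$. This norm controls the $L^2$-norm of every rescaled moment $\Pi(u^nh)$. A bar denotes the mean over $\varphi$. A prime on a function of $\varphi$ denotes its $\varphi$-derivative, and a dot over an operator differentiates its coefficients in $t$.

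Let $\mathcal V$ be the space of functions $h(u)$ for which $M^{1/2}h$ is a Schwartz function. Multiplication by $M^{1/2}$ turns $-A$ into $-\partial_u^2+U'^2/4-U''/2$. This operator has discrete spectrum, and the graph norms of its powers define the Schwartz topology [14]. Hence $A$ is invertible on $\mathcal V\cap\ker\Pi$, and $e^{\tau A}$ decays exponentially there in every seminorm.

An initial state is *admissible* if $h(0)$ is a smooth $\mathcal V$-valued function of $\varphi$, independent of $\mu$, and $w_0(0)>0$.

Integration by parts gives $\langle h,Ah\rangle=-\|\partial_uh\|^2$ and $\langle h,Bh\rangle=\langle F\partial_uh,h\rangle$. Thus, solutions of (4) satisfy

$$\frac{d}{dt}\|h\|^2+\varepsilon^{-2}\|\partial_uh\|^2\le\|F\|_\infty^2\|h\|^2 . \tag{5}$$

The propagator of (4) is therefore bounded on finite time intervals, uniformly in $\varepsilon$.

## REDUCED FOKKER–PLANCK EQUATION

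### Operator Formalism: Arbitrary Friction Law

*Adiabatic Elimination of Velocity*

We start with the Chapman–Enskog construction. We look for formal series $Q=1+\sum_{n\ge1}\varepsilon^nQ_n$ and $L=\sum_{j\ge0}\varepsilon^jL^{(j)}$ of differential operators in $\varphi$, where $Q_n$ has $\mathcal V$-valued coefficients, such that

$$\dot Q+QL=(\varepsilon^{-2}A+\varepsilon^{-1}B)Q. \tag{6}$$

Then $h=Qp$ formally solves (4) whenever $\partial_tp=Lp$. We call $(Q,L)$ a *slow pair*. Order by order,

$$AQ_n=-BQ_{n-1}+\dot Q_{n-2}+\sum_{i+j=n-2}Q_iL^{(j)} .$$

Impose $\Pi Q=1$. The equation for $n=1$ is solvable because $M$ is even. For $n\ge2$, solvability fixes $L^{(n-2)}=-\partial\,\Pi(uQ_{n-1})$, and $Q_n$ is then unique. By induction, $Q_n$ has parity $(-1)^n$ in $u$, so $L=\sum_k\mu^kL_k$. Each $L_k$ is *conservative*, meaning that it is $\partial$ composed with a differential operator.

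Let $\chi\in\mathcal V$ be the odd solution of $-A\chi=u$. Then $Q_1=Fu-\chi\partial$, and

$$L_0=d\,\partial^2-b\,\partial F,\qquad d=\Pi(u\chi)=\Pi(\chi_u^2)>0,\qquad b=\Pi u^2=\Pi\chi_u .$$

For passive particles, $d=b=1$.

*Removal of High-Order Derivatives*

If $R=1+\mathcal O(\mu)$ is a series of differential operators in $\varphi$, then

$$\tilde Q=QR,\qquad \tilde L=R^{-1}(LR-\dot R) \tag{7}$$

is again a slow pair. Take $R=e^{\mu^kX}$ with a conservative $X$. The expansion of $\tilde L$ in commutators shows that $\tilde L$ is conservative, that $L_0,\dots,L_{k-1}$ are unchanged, and that

$$\tilde L_k=L_k+[L_0,X]-\dot X. \tag{8}$$

Suppose that $k\ge1$ and $L_k=c(\varphi,t)\partial^l+\dots$ with $l\ge2$, where the dots stand for lower derivatives. We choose

$$X=\alpha(t)\,\partial^l+\partial\,a(\varphi,t)\,\partial^{l-2}. \tag{9}$$

Since $[L_0,\partial^l]=lbF'\partial^l+\dots$, the coefficient of $\partial^l$ in (8) is

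$$c-\dot\alpha+lb\,\alpha F'+2d\,a' ,$$

and no higher derivative appears. Set $\alpha=\int_0^t\bar c\,dt$. The first three terms then have zero mean, so a unique periodic $a$ of zero mean cancels them. Thus, the order of $L_k$ drops by one.

After finitely many steps, $L_k$ is conservative and of order at most one, that is, $L_k=-\partial G_k$ for a function $G_k$. We do this for $k=1,\dots,m$ in turn and truncate the product of the exponentials after $\mu^m$. We obtain $R$, with $R-1$ conservative, such that modulo $\mu^{m+1}$

$$\tilde L=d\,\partial^2-\partial G,\qquad G=bF+\mu G_1+\dots+\mu^mG_m. \tag{10}$$

This is the Fokker–Planck operator of the Langevin equation $\dot\psi=G(\psi,t)+\sqrt d\,\xi(t)$.

*Error Estimate*

Let $R$ be any polynomial in $\mu$ such that $R-1=\mathcal O(\mu)$ is conservative and $\tilde L$ has the form (2) modulo $\mu^{m+1}$. We prove (3) by adding an initial layer, as in [15].

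Let $\tilde Q^{N}$ be $\tilde Q$ truncated after $\varepsilon^N$, where $N=2m+3$. If $p$ solves (2), then by (6) the function $\tilde Q^Np$ solves (4) with residual $\mathcal O(\varepsilon^{N-1})=\mathcal O(\mu^{m+1})$ on $[0,T]$.

Put $\tau=t/\mu$, and let $\sum_it^iB^{(i)}$ be the Taylor series of $B$ at $t=0$. We seek $p(0)=\sum_{j\le N}\varepsilon^jp_j$ and a layer $\Lambda=\sum_{j\le N}\varepsilon^j\Lambda_j(\tau)$ with

$$\partial_\tau\Lambda_j=A\Lambda_j+\Gamma_j,\qquad \Gamma_j=\sum_{2i+k=j-1}\tau^iB^{(i)}\Lambda_k,$$

$$\Lambda_j(0)=\delta_{j0}\,h(0)-\sum_{i=0}^{j}\tilde Q_i(0)\,p_{j-i}.$$

Suppose that $\Lambda_0,\dots,\Lambda_{j-1}$ decay exponentially in all seminorms. Then so does $\Gamma_j$. The condition $\Pi\Lambda_j(0)=-\int_0^\infty\Pi\Gamma_j\,d\tau$ determines $p_j$ and makes $\Pi\Lambda_j$ decay. The remaining part of $\Lambda_j$ decays because $e^{\tau A}$ does on $\ker\Pi$.

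In particular, $p_0=w_0(0)>0$. The functions $\Gamma_j$, and the outputs of $\tilde Q_i$ for $i\ge1$, carry no mass. Hence $p(0)$ is a probability density for small $\mu$, and $\tilde Q^Np+\Lambda$ has unit mass at all times.

By Taylor's formula, the residual of $\Lambda$ is $\mathcal O(\varepsilon^{N-1}e^{-\nu\tau})$. The mismatch at $t=0$ is $\mathcal O(\varepsilon^{N+1})$. Inequality (5) and Duhamel's formula give

$$\|h(t)-\tilde Q^Np(t)\|\le C_T\big(\mu^{m+1}+e^{-\nu t/\mu}\big). \tag{11}$$

Since $\Pi\tilde Q^N=R$, this implies (3). Together with (10), it proves (A) on finite intervals.

*Long Times*

Let $S(t,t')$ be the propagator of $L_0$. Its kernel over a unit time is bounded above and below by positive constants [16]. By Doeblin's argument and parabolic smoothing, $S$ decays exponentially on zero-mean functions in every Sobolev space $H^r$. We show that zero-mass solutions of (4) also decay exponentially in $\|\cdot\|$, uniformly for small $\varepsilon$. The moment argument is in the spirit of [17].

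Take such a solution with $\|h(0)\|=1$, and put $n=\Pi h$ and $h_\perp=h-n$. By (5) and the spectral gap of $A$,

$$\sup_{[0,T]}\|h\|\le C_T,\qquad \int_0^T\|h_\perp\|^2dt\le C_T\varepsilon^2 .$$

The functions $j=\Pi(uh)$, $k=\Pi(\chi h)$, $r_1=\Pi(u\chi h_\perp)$ and $r_2=\Pi(\chi_uh_\perp)$ are bounded in $L^2$ by $C\|h_\perp\|$. They satisfy

$$\varepsilon\partial_tn+\partial j=0,\qquad \varepsilon\partial_tk+\varepsilon^{-1}j=-\partial(dn+r_1)+F(bn+r_2). \tag{12}$$

Consequently, $\partial_t(n-\varepsilon\partial k)=L_0n+\partial^2r_1-\partial(Fr_2)$. Let $P_K$ be the projection on Fourier modes of index at most $K$ in modulus. Testing the last equation with solutions of the adjoint Smoluchowski equation gives

$$\|P_K\big(n(t)-S(t,0)n(0)\big)\|\le C_{K,T}\,\varepsilon,\qquad t\le T.$$

Next, let $y$ be the zero-mean antiderivative of $(1-P_K)n$. Then $\|y\|\le\|n\|/K$ and $\varepsilon\partial_ty=-(1-P_K)j$. Multiply the second equation of (12) by $y$ and integrate by parts in $\varphi$ and $t$. The term $dn$ yields $d\int\|(1-P_K)n\|^2dt$. The terms with $k$ and $r_1$ are $\mathcal O(\varepsilon)$, and those with $\varepsilon^{-1}j$ and $F$ are $\mathcal O(1/K)$.

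Finally, (5) bounds $\|h(T)\|^2$ by $C\int_{T-1}^T\|h\|^2dt$, with $C$ independent of $T$. Therefore

$$\|h(T)\|^2\le C\sup_{T-1\le t\le T}\|S(t,0)n(0)\|^2+\frac{C_T}{K}+C_{K,T}\,\varepsilon .$$

Choosing first $T$, then $K$, then $\varepsilon$, we make the right-hand side smaller than $1/4$. The constants do not depend on the starting time, so the decay follows by iteration.

If the coefficients of the reduction are bounded with all derivatives for $t\ge0$, then so is $p$, by parabolic regularity. The residuals above are then uniformly $\mathcal O(\mu^{m+1})$ and have zero mass. Thus, (3) and (11) hold with a constant independent of $T$.

In general, the functions $\alpha$ in (9) may grow. We then repeat the construction on each interval $[n,n+1]$, starting from $\alpha(n)=0$. This gives operators $R_n$ and $\tilde L_n$ whose coefficients are bounded uniformly in $n$. At $t=n+1$ we replace $p$ by $J_np$, where $J_n$ is $R_{n+1}^{-1}R_n$ truncated after $\mu^m$. The approximation $\tilde Q^Np$ then jumps by $\mathcal O(\mu^{m+1})$, with zero mass, provided that $p$ stays uniformly smooth.

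To check this, let $\tilde S_n$ be the unit-time propagator of $\tilde L_n$. By parabolic smoothing, $J_n\tilde S_n-S(n+1,n)=\mathcal O(\mu)$ on each $H^r$. The zero-mean differences $e_n=p(n)-S(n,0)w_0(0)$ therefore obey

$$e_{n+1}=S(n+1,n)e_n+\mathcal O(\mu)\,p(n).$$

The decay of $S$ gives $\sup_n\|e_n\|_{H^r}=\mathcal O(\varepsilon)$ for any fixed $r$ and small $\mu$. Hence $p$ stays uniformly smooth and positive. This completes the proof of (A).

### Cumulant Formalism: Passive Particles

*Structure of the Corrections*

For $U=u^2/2$ we use the moment-generating function of [2], written as $e^{\zeta^2/2\mu}g(\zeta,\varphi,t)$. It obeys

$$\partial_tg=-\partial_\zeta\partial g-\frac\zeta\mu\,(\partial_\zeta+\partial-F)\,g,\qquad g|_{\zeta=0}=w_0. \tag{13}$$

A formal solution $g=\sum_n\zeta^n\Omega_np$ of (13) corresponds to the slow pair with $Q=\sum_n\varepsilon^n\mathrm{He}_n(u)\,\Omega_n$, where $\mathrm{He}_n$ are the Hermite polynomials.

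Pass to the variable $y=\varphi-\zeta$, write $g=\Omega p(y)$, and define the symbols $\theta$ and $\ell$ by

$$\Omega e^{sy}=e^{sy+\theta(y,\zeta,s,t)},\qquad Le^{sy}=\ell(y,s,t)\,e^{sy}.$$

Up to explicit terms, $\theta$ is the cumulant-generating function of a plane wave. Equation (13) becomes

$$\theta_t+\theta\star\ell=(s+\theta_y)(s+\theta_y-\theta_\zeta)+\theta_{yy}-\theta_{y\zeta}-\frac\zeta\mu\big(\theta_\zeta-F(y+\zeta)\big), \tag{14}$$

where $\theta\star\ell=e^{-\theta}\sum_r(\partial_s^re^\theta)(\partial_y^r\ell)/r!$.

With the normalization $\theta|_{\zeta=0}=0$, Eq. (14) is solved in powers of $\mu$ and $\zeta$, starting from $\theta_0=\int_0^\zeta F(y+\zeta')\,d\zeta'$. At the order $\mu^k$, the value at $\zeta=0$ determines $\ell_k$, and division by $\zeta$ then determines $\partial_\zeta\theta_{k+1}$. The coefficients are polynomials in $s$, $F$ and the derivatives of $F$. Every term of $\theta$ and of $\ell-s^2$ contains $F$.

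We use two gradings. The *weight* is $1$ for $s$, $F$ and $\partial_y$, $2$ for $\partial_t$, $-1$ for $\zeta$, and $-2$ for $\mu$. By (14), $\theta$ has weight 0 and $\ell$ has weight 2. For the second grading, take a monomial that contains $\mu^ks^l$ and $j$ factors $F$ carrying $i$ time derivatives in total. Its *degree* is $l+j+i-k$. We claim that

$$\deg\theta\le1,\qquad\deg\ell\le2. \tag{15}$$

Indeed, if $\deg\theta\le1$, then $e^{-\theta}\partial_s^re^\theta$ has degree at most 0, and its part of degree 0 is that of $\theta_s^r$. Hence $\theta\star$ does not raise the degree. If (15) holds for $\theta$ up to the order $\mu^k$, the terms of (14) that determine $\mu^k\ell_k$ and $\mu^k\theta_{k+1}$ have degree at most 2. The extra factor $\mu$ lowers the degree by one, which closes the induction.

The weights and the bounds (15) survive a change $R=e^X$, where $X=\mathcal O(\mu)$ has a symbol $x$ of weight 0 and degree at most 1. For $\ell$ this holds because a commutator loses one power of $s$. For $\theta$ it holds because the exponent of $\Omega e^{\tau X}$ satisfies $\partial_\tau\theta=\theta\star x$.

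Thus, the coefficient of $\mu^k\partial^l$ has weight $2k+2-l$, and its monomials satisfy $j+i\le k+2-l$. For $l\ge3$ and $k\le3$, and for $l\ge4$ and $k=4$, this leaves only the following possibilities.

| Term | Possible monomials |
|---|---|
| $\mu^2\partial^3$ | $F''$ |
| $\mu^3\partial^4$ | $F'''$ |
| $\mu^3\partial^3$ | $F^{(4)},\ \partial_tF'',\ FF''',\ F'F''$ |
| $\mu^4\partial^5$ | $F^{(4)}$ |
| $\mu^4\partial^4$ | $F^{(5)},\ \partial_tF''',\ FF^{(4)},\ F'F''',\ F''^2$ |

Every monomial in the first four rows is the $\varphi$-derivative of a polynomial in $F$ and its derivatives. For example, $FF'''=(FF''-F'^2/2)'$. We remove these rows in turn by (9), with $\alpha=0$ and with $a$ the corresponding polynomial. Each $\mu^kX$ has weight 0 and degree at most 1, so the table remains valid after every step.

The resulting $\tilde L$ is of second order modulo $\mu^4$. All its coefficients, and those of $R$, are polynomials in $F$ and its derivatives, hence bounded in time. The error estimate and its long-time version prove (B).

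*Corrected Smoluchowski Equation ($\mu^3$-Correction)*

Let $F$ be static, and put $\mathcal D=F-\partial$ and $W=\mathcal D\partial$. For $g=\sum g_n\zeta^n/n!$ and $E_n=\partial_tg_n+\partial g_{n+1}$, Eq. (13) gives $E_0=0$ and

$$g_n=\mathcal Dg_{n-1}-\frac\mu nE_n,\qquad E_n=\mathcal DE_{n-1}+F'g_n-\mu\Big[\frac{\partial_tE_n}{n}+\frac{\partial E_{n+1}}{n+1}\Big].$$

We regard $g_n$ and $E_n$, $n\ge1$, as operators acting on $J=\mathcal Dw_0$. The flux is $g_1=\hat Z=1-\mu E_1$, so that $L=-\partial\hat Z\mathcal D$ and $\partial_tJ=-W\hat ZJ$. Superscripts will indicate the order in $\mu$. The leading order is

$$E_1^{(0)}=F',\qquad E_2^{(0)}=2F'\mathcal D-F'',\qquad E_3^{(0)}=3F'\mathcal D^2-3F''\mathcal D+F''' .$$

Hence $\hat Z_1=-F'$, and at the next order

$$\hat Z_2=F'^2-F'W+\tfrac12\partial E_2^{(0)}=2F'^2+FF''-\tfrac12F'''-\tfrac32F''\partial ,$$

$$\begin{aligned}E_2^{(1)}&=-\mathcal D\hat Z_2-F'\big(\mathcal DF'+\tfrac12E_2^{(0)}\big)+\tfrac12E_2^{(0)}W-\tfrac13\partial E_3^{(0)}\\&=-3F''\partial^2+\big(5FF''+6F'^2-\tfrac{10}3F'''\big)\partial-2F^2F''-6FF'^2+\tfrac{19}2F'F''+\tfrac52FF'''-\tfrac56F^{(4)} .\end{aligned}$$

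One more step gives

$$\begin{aligned}\hat Z_3&=-F'\hat Z_2+\hat Z_2W+F'WF'+\tfrac12\partial E_2^{(1)}\\&=-\tfrac83F'''\partial^2+\big(\tfrac{13}4FF'''+\tfrac{45}4F'F''-\tfrac{25}{12}F^{(4)}\big)\partial\\&\quad-5F'^3-8FF'F''-F^2F'''+\tfrac{19}4F''^2+\tfrac{11}2F'F'''+\tfrac54FF^{(4)}-\tfrac5{12}F^{(5)} .\end{aligned}$$

So far this is the classical series [3, 4]. Its $\mu^3$-truncation has the leading term $-\frac83\mu^3F'''\partial^4$ and is backward parabolic wherever $F'''<0$.

We now take $R=1+\partial\hat Y\mathcal D$ and $\tilde L=-\partial Z\mathcal D$. Equation (7) holds if $\hat Z(1+W\hat Y)=(1+\hat YW)Z$. With $\hat Y=\mu^2a_1+\mu^3(a_2\partial+a_3)$, this condition reads

$$Z_2=\hat Z_2+[W,a_1],\qquad Z_3=\hat Z_3-F'Wa_1+a_1WF'+[W,a_2\partial+a_3].$$

Here $[W,a]=Fa'-a''-2a'\partial$ and $[W,\partial]=-F'\partial$. The choice $a_1=-\frac34F'$ cancels the derivative in $Z_2$, and also the two middle terms of $Z_3$. The choice $a_2=-\frac43F''$ cancels the term with $\partial^2$. The term with $\partial$ then vanishes if

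$$2a_3'=\tfrac{23}{12}FF'''+\tfrac{151}{12}F'F''-\tfrac34F^{(4)} .$$

Thus, uniformly in time after the initial layer,

$$w_0=p+\partial\big[\hat Y(F-\partial)p\big]+\mathcal O(\mu^4),\qquad \partial_tp+\partial\big[Z\,(F-\partial)p\big]=0, \tag{16}$$

where

$$\hat Y=-\tfrac34\mu^2F'+\mu^3\big(\tfrac{23}{24}FF''+\tfrac83F'^2-\tfrac38F'''-\tfrac43F''\partial\big), \tag{17}$$

$$\begin{aligned}Z={}&1-\mu F'+\mu^2\big(2F'^2+\tfrac14FF''+\tfrac14F'''\big)\\&-\mu^3\Big(5F'^3+\tfrac1{24}\big[41FF'F''+F^2F'''+37F''^2+42F'F'''+2FF^{(4)}+F^{(5)}\big]\Big).\end{aligned} \tag{18}$$

The force is unchanged, and inertia enters the evolution only through the mobility $Z(\varphi)$. The effective Langevin equation, in the Stratonovich form, is

$$\dot\psi=ZF+\tfrac12Z'+\sqrt Z\,\xi(t).$$

At first order it reduces to the equation in [2]. As a check, formal substitution of $F=-k\varphi$ gives the relaxation rate $kZ=k+\mu k^2+2\mu^2k^3+5\mu^3k^4$. This is the expansion of the slow root of $\mu\lambda^2-\lambda+k=0$.

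*The Term of Order $\mu^4$*

After the first four rows of the table are removed,

$$\tilde L=(\text{second-order operator})+\mu^4(c_4\partial^4+c_3\partial^3)+\mathcal O(\mu^5). \tag{19}$$

By the last row, $\bar c_4=\kappa\,\overline{F''^2}$ with a universal number $\kappa$. To find it, take a static $F$ and retain only the terms of degree 2 in (14):

$$\ell(y+\theta_s,s)=(s+\theta_y)(s+\theta_y-\theta_\zeta)-\frac\zeta\mu\big(\theta_\zeta-F(y+\zeta)\big).$$

Put $z=\mu s$. The top-degree parts have the form

$$\theta=\eta(y,\zeta,z)+\mu\,\eta^{(2)}(y,\zeta,z)+\dots,\qquad \ell=s^2+sH(y,z)+H^{(2)}(y,z)+\dots ,$$

where $\eta$ and $H$ are linear in $F$, and $\eta^{(2)}$ and $H^{(2)}$ are quadratic. The linear terms give

$$zH=2z\eta_y-(z+\zeta)\eta_\zeta+\zeta F(y+\zeta).$$

From now on we evaluate at $\zeta=-z$, and write $\hat F=F(y-z)$ and $V=\eta_\zeta$. The last equation and its $\zeta$-derivative yield

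$$\eta_y=\tfrac12(H+\hat F),\qquad (1-2z\partial)V=(1-z\partial)\hat F. \tag{20}$$

Differentiating the first relation in $z$, we find $\eta_{yz}=V'+\frac12(H_z-\hat F')$. The quadratic terms give

$$H^{(2)}+zH_y\eta_z=2z\eta^{(2)}_y+\eta_y(\eta_y-V).$$

We average over $y$ and integrate the term $zH_y\eta_z$ by parts. The result is

$$\overline{H^{(2)}}=\tfrac14\partial_z\big(z\overline{H^2}\big)+\tfrac14\overline{F^2}-\tfrac12\overline{\hat FV}+\tfrac12\overline{H\big(\hat F-z\hat F'-V+2zV'\big)} .$$

The last term vanishes by (20). In (19) the terms $\mu^k\partial^{k+1}$ with $k=2,3,4$ are absent, so $H=H_0+zH_1+\mathcal O(z^5)$, and the first term contains no $z^4$. Finally,

$$V=(1+z\partial+2z^2\partial^2+4z^3\partial^3+8z^4\partial^4+\dots)\hat F .$$

The coefficient of $z^4$ in $\overline{H^{(2)}}$ is therefore $-4\,\overline{FF^{(4)}}$. Thus,

$$\bar c_4=-4\,\overline{F''^2}. \tag{21}$$

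*Optimality of the Third Order*

Suppose that a reduction of order 4 with bounded coefficients exists. Denote its operators by $L_*$ and $R_*$, and let $L^{[4]}=\sum_{k\le4}\mu^kL_k$. We first show that $L_*$ is obtained from $L$ by (7), modulo $\mu^5$.

By (A) with $m=4$, we have $(\partial_t-L^{[4]})w_0=\mathcal O(\mu^5)$ in the sense of distributions for $t>0$. Hence $\Delta p=\mathcal O(\mu^5)$ in the same sense, where

$$\Delta=\dot R_*+R_*L_*-L^{[4]}R_* .$$

If the first nonzero coefficient $\Delta_k$ of $\Delta$ had $k\le4$, it would annihilate $S(t,0)w_0(0)$ for every smooth positive $w_0(0)$. These functions span a dense set, by backward uniqueness for the adjoint parabolic equation. So $\Delta=\mathcal O(\mu^5)$. Consequently, $L_*$ and the operator (19) are related by (7) modulo $\mu^5$, with bounded coefficients.

We distinguish these two operators by a formal Riccati expansion, of the kind familiar from the theory of the Korteweg–de Vries equation. For a series $\mathcal N=L_0+\mathcal O(\mu)$ with bounded coefficients, seek a solution of $\partial_t\Psi=\mathcal N\Psi$ in the form

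$$\Psi=\exp\Big(s\varphi+\int_0^t\lambda\,dt+\vartheta\Big),\qquad\bar\vartheta=0 .$$

Here $\lambda(t)$ and $\vartheta(\varphi,t)$ are power series in $\mu$. Their coefficients are series in descending powers of $s$, and $\vartheta_0$ has no positive powers. At the order $\mu^k$ the equation reads

$$\lambda_k-2s\vartheta_k'=\Xi_k+(\text{terms in }\vartheta_k\text{ containing no positive power of }s\text{ as a factor}),$$

where $\Xi_k$ depends only on $\mathcal N$ and $\vartheta_0,\dots,\vartheta_{k-1}$. Descending in $s$, the mean of this equation fixes a coefficient of $\lambda_k$, and the remainder fixes the next coefficient of $\vartheta_k$. The solution is thus unique, and its coefficients are bounded. If $k\ge1$ and $\Xi_k=\mathcal O(s^n)$, then $\vartheta_k=\mathcal O(s^{n-1})$ and $\lambda_k=\bar\Xi_k+\mathcal O(s^{n-1})$.

For the second-order operator $L_*$, induction gives $\vartheta_k=\mathcal O(s)$ and $\lambda_k=\mathcal O(s^2)$ for all $k$. For the operator (19) the same holds for $k\le3$, whereas $\lambda_4=\bar c_4s^4+\mathcal O(s^3)$.

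On the other hand, a change (7) replaces $\Psi$ by $R^{-1}\Psi=\Psi\cdot(1+\mathcal O(\mu))$. Restoring the normalization $\bar\vartheta=0$ changes $\lambda$ only by the time derivative of a series with bounded coefficients. Therefore $\int_0^t\bar c_4\,dt$ is bounded. By (21), this contradicts the hypothesis of (C), and the proof is complete.

## CONCLUSION

For passive and active particles on the circle, the accuracy $\mu^m$ needs one element in place of $m+2$ cumulants or $2m+3$ moments. This element is the probability density of a first-order Langevin equation. Any phase average, such as a Kuramoto order parameter, follows from $\oint f\,w_0\,d\varphi\approx\oint(R^\dagger f)\,p\,d\varphi$, with the error controlled by (3).

For passive particles, a local equation with bounded coefficients exists through the order $\mu^3$, two orders beyond the corrected Smoluchowski equation. The mean of $F''^2$ forbids the next order. Some growth of the coefficients, or the re-initialization used in (A), is therefore unavoidable at higher orders.

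These results concern one-time distributions for one degree of freedom in a prescribed force. They do not assert closeness of trajectories or convergence as $m\to\infty$. Several degrees of freedom and self-consistent mean-field forces are not treated here.

## REFERENCES

1. G. Wilemski, J. Stat. Phys. **14**, 153 (1976).
2. D. S. Goldobin and L. S. Klimenko, "Small and finite inertia in stochastic systems: Moment and cumulant formalisms," arXiv:1912.03067.
3. U. M. Titulaer, Physica A **91**, 321 (1978).
4. P. Kalinay and J. K. Percus, "Phase space reduction of the one-dimensional Fokker–Planck (Kramers) equation," arXiv:1204.1145.
5. R. F. Pawula, Phys. Rev. **162**, 186 (1967).
6. J. Birrell and J. Wehr, "Langevin equations in the small-mass limit: Higher-order approximations," arXiv:1809.01724.
7. Y. Mori, C. Sintavanuruk and T.-S. P. Van, "Sharp stationary advection-diffusion approximation for kinetic Langevin dynamics in arbitrary dimension," arXiv:2612.28942.
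8. X. P. Wang, "Eigenvalues and resonances of the Kramers–Fokker–Planck operator in the large-friction limit," arXiv:2611.26664.
9. Y. Kodama, Phys. Lett. A **112**, 193 (1985).
10. A. V. Bobylev, J. Stat. Phys. **124**, 371 (2006).
11. G. Vilmart, SIAM J. Sci. Comput. **37**, A201 (2015).
12. R. Azouit, F. Chittaro, A. Sarlette and P. Rouchon, "Towards generic adiabatic elimination for bipartite open quantum systems," arXiv:1704.00785.
13. M. Tokieda, C. Elouard, A. Sarlette and P. Rouchon, "Complete positivity violation of the reduced dynamics in higher-order quantum adiabatic elimination," arXiv:2303.04495.
14. P. Boggiatto, E. Buzano and L. Rodino, *Global Hypoellipticity and Spectral Theory* (Akademie Verlag, Berlin, 1996).
15. A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, Publ. RIMS Kyoto Univ. **15**, 53 (1979).
16. D. G. Aronson, Ann. Scuola Norm. Sup. Pisa **22**, 607 (1968).
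17. J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).
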